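\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{exa}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gH}{\nabla_{H^n}}
\newcommand{\DH}{D^2_{H^n}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pu}{\mathcal{P}}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\tr}{tr}

\title{A homogeneous barrier for Pucci--Heisenberg operators\\ and the Dirichlet problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cutr\`\i\ and Tchou on viscosity solutions, continuous up to the boundary, of fully nonlinear Dirichlet problems in the Heisenberg group. All the barriers come from one elementary lemma on exponentials, combined with scaling at the characteristic points. No fundamental solution is used. The proof also removes two hypotheses: the exterior Heisenberg ball at the characteristic points, and the degeneracy of the first order term at those points.
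\end{abstract}

\section{Introduction}

This note concerns the Dirichlet problem
\begin{equation}\label{dir}
\left\{\begin{array}{ll}
G[u]:=F(\xi,\DH u)+H(\xi,\gH u)=0\quad&\mbox{in }\Omega,\\
u=\psi&\mbox{on }\partial\Omega,
\end{array}\right.
\end{equation}
where $\Omega\subset\R^{2n+1}$ is open and bounded and $\psi\in C(\partial\Omega)$. We write $\xi=(z,t)\in\R^{2n}\times\R$, $z=(x,y)\in\R^n\times\R^n$ and $Jz=(y,-x)$. The gradient $\gH u=(X_iu)$ and the symmetrized Hessian $\DH u=(X_iX_ju)_{sym}$ are taken along the Heisenberg vector fields
\[
X_i=\partial_{z_i}+2(Jz)_i\,\partial_t,\qquad i=1,\dots,2n.
\]
Throughout, $F$ and $H$ are continuous, and there are constants $0<\lambda\le\Lambda$ and $K,M\ge0$ such that
\begin{gather}
F(\xi,0)=0,\qquad \lambda\tr P\le F(\xi,Y)-F(\xi,Y+P)\le\Lambda\tr P,\label{hF}\\
|H(\xi,q)|\le K|q|+M,\label{hH}
\end{gather}
for all $\xi\in\Ob$, $q\in\R^{2n}$ and all symmetric $2n\times 2n$ matrices $Y,P$ with $P\ge0$.

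The difficulty in (\ref{dir}) is to find barriers at the characteristic points, where every $X_i$ is tangent to $\partial\Omega$. Bardi and Mannucci \cite{BM} proved comparison principles for such equations and solved the Dirichlet problem under additional conditions at these points. Taking the comparison principle from \cite{BM}, Cutr\`\i\ and Tchou \cite[Theorem 4.5]{CT} obtained a unique solution $u\in C(\Ob)$ in a $C^2$ domain $\Omega=\{\Phi>0\}$. They assume that an exterior Heisenberg ball touches each characteristic point, and that near these points
\begin{equation}\label{deg}
|H(\xi,q)|\le K|\gH\Phi(\xi)|\,|q|+M|\gH\Phi(\xi)|^2.
\end{equation}
For $H=0$ they also treat nonsmooth domains with an exterior Heisenberg ball at every boundary point \cite[Theorem 4.1]{CT}. Their proof diagonalizes the Hessian of the functions of the gauge $\rho=(|z|^4+t^2)^{1/4}$, constructs radial barriers in an annulus, and transfers them to $\Omega$ by comparing $|\gH\Phi|$ with $|\gH\rho|$. Condition (\ref{deg}) enters because the gradient and the Hessian of a radial function both vanish on the $t$-axis.

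The closest later work known to us is that of Abedin and Tralli \cite{AT}. For classical solutions of linear equations $\tr(A\DH u)=f$ with bounded $f$, they prove boundary H\"older estimates under an exterior ball containment condition, which allows characteristic points. They use powers of $\rho$ and growth lemmas of Landis type.

We use neither the gauge nor an iteration. Near a characteristic point placed at the origin, Taylor's formula puts $\Omega$ inside a region $\{|z|^2\le s\}$, where $s=\pm t+b|z|^2$. In that region
\begin{equation}\label{w}
w=s^\gamma\left(1+e^\mu-e^{\mu|z|^2/s}\right)
\end{equation}
is a barrier if $\mu$ is large and $\gamma$ is small. Checking this requires one directional derivative of $|z|^2/s$, and its Hessian at $z=0$. The outcome, Theorem \ref{main}, contains both results of \cite{CT} quoted above. It applies to every bounded $C^2$ domain and does not require (\ref{deg}).

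The ingredients of (\ref{w}) are classical. The exponential is E.~Hopf's device (see \cite[Chapter 3]{GT}); its use for the global and the noncharacteristic barriers, and the gluing of barriers, follow \cite{BM,CT}. Multiplying an angular function by a small power of the radius is Miller's construction on Euclidean cones \cite{Mi}. The role of paraboloids as cones in the Heisenberg group is familiar from the work of Jerison \cite{Je}. What we add is the choice of $|z|^2/s$ as the angle, which leaves almost nothing to compute.

Section \ref{pre} collects standard facts, and Sections \ref{bar} and \ref{exi} contain the proof. Section \ref{com} is not needed for it. There we recover the ``fundamental solutions'' of \cite{CT} and discuss the hypotheses of the comparison principle.

\section{Preliminaries}\label{pre}

Let $\sigma(\xi)$ be the $2n\times(2n+1)$ matrix $(I\ \ 2Jz)$. Then $\gH u=\sigma\nabla u$ and $\DH u=\sigma D^2u\,\sigma^T$. In particular, at $z=0$ these are the usual gradient and Hessian in the variable $z$. The fields $X_i$ commute with the left translations of the group law
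\[
(z',t')\circ(z,t)=(z'+z,\ t'+t+2Jz'\cdot z),
\]
which are invertible affine maps. The dilations $\delta_r(z,t)=(rz,r^2t)$ satisfy $X_i[u(\delta_r\xi)]=r(X_iu)(\delta_r\xi)$.

The Pucci operators are
\[
\Pu^-(Y)=\min_{\lambda I\le A\le\Lambda I}\left(-\tr AY\right),\qquad \Pu^+(Y)=-\Pu^-(-Y).
\]
Splitting $Z$ into its positive and negative parts, we see from (\ref{hF}) that
\begin{equation}\label{puc}
\Pu^-(Z)\le F(\xi,Y+Z)-F(\xi,Y)\le\Pu^+(Z).
\end{equation}
We shall work with the left invariant, positively homogeneous operator
\[
\E v=\Pu^-(\DH v)-K|\gH v|.
\]
By (\ref{hH}) and (\ref{puc}), for every $C^2$ function $v$ and every constant $a$,
\begin{equation}\label{strict}
\E v>M\quad\Longrightarrow\quad G[a+v]>0>G[a-v].
\end{equation}

An upper semicontinuous function $u$ is a (viscosity) \emph{subsolution} if $G[\varphi]\le0$ at each local maximum point of $u-\varphi$ in $\Omega$, for all $\varphi\in C^2$. Supersolutions are defined symmetrically, and a solution is a function that is both. We denote by $u^*$ and $u_*$ the upper and lower semicontinuous envelopes of $u$. The Perron--Ishii method rests on two facts, valid for every continuous degenerate elliptic equation \cite[Lemmas 4.2 and 4.4]{CIL}:
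\begin{itemize}
\item[(P1)] If $u$ is the supremum of a nonempty family of subsolutions and is bounded above, then $u^*$ is a subsolution.
\item[(P2)] If $u$ is a bounded subsolution and $u_*$ is not a supersolution, then there is a subsolution $\tilde u\ge u$, $\tilde u\not\equiv u$, which equals $u$ outside a compact subset of $\Omega$.
\end{itemize}

\begin{defi}\label{cp}
The \emph{comparison principle} holds if, for every bounded subsolution $u\in USC(\Ob)$ and every bounded supersolution $v\in LSC(\Ob)$, the inequality $u\le v$ on $\partial\Omega$ implies $u\le v$ in $\Ob$.
\end{defi}

This principle is quoted from \cite{BM} in \cite[Theorem 2.1]{CT} and underlies all the existence theorems there. We use it only in the last sentence of our proof. We list it as a hypothesis because the conditions printed in \cite{CT} do not by themselves imply it, or even uniqueness (Example \ref{exa}). Lemma \ref{comp} proves it under the usual structure conditions.

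\section{Barriers for Pucci--Heisenberg operators}\label{bar}

\subsection{Exponential supersolutions}

\begin{lem}\label{exp}
Let $\theta$ be of class $C^2$ near a compact set $\Sigma$. Suppose that $\DH\theta$ is positive definite at every point of $\Sigma$ where $\gH\theta=0$. Then $\min_\Sigma\E(-e^{\mu\theta})>0$ for all large $\mu$.
\end{lem}

\begin{proof}
Since $\DH e^{\mu\theta}=\mu e^{\mu\theta}(\DH\theta+\mu\gH\theta\otimes\gH\theta)$, for $\mu>0$ we have
\[
\E(-e^{\mu\theta})\ge\mu e^{\mu\theta}\left[\E(-\theta)+\mu\lambda|\gH\theta|^2\right].
\]
At a point of $\Sigma$ where $\gH\theta=0$, the bracket equals $\lambda\tr\DH\theta>0$. At any other point it is positive for large $\mu$. The open sets where it is positive therefore increase with $\mu$ and cover $\Sigma$, so one of them contains $\Sigma$.
\end{proof}

\subsection{A barrier at the vertex of a paraboloid}

Fix a sign and a number $b>0$, and put
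\[
s=\pm t+b|z|^2,\qquad\Gamma=\{|z|^2\le s\le1\}.
\]
The origin is the only point of $\Gamma$ where $s=0$.

\begin{lem}\label{cone}
There are $\mu,c>0$ and $\gamma\in(0,1)$ such that the function $w$ in (\ref{w}) satisfies
\[
s^\gamma\le w\le e^\mu s^\gamma\quad\mbox{and}\quad\E w\ge c\qquad\mbox{in }\Gamma\setminus\{0\}.
\]
\end{lem}

\begin{proof}
The function $\theta=|z|^2/s$ is smooth in $\{s>0\}$. On $\Gamma\setminus\{0\}$ it takes values in $[0,1]$, which gives the bounds on $w$. The vector field $Jz\cdot\gH=Jz\cdot\nabla_z+2|z|^2\partial_t$ annihilates $|z|^2$, so
\[
Jz\cdot\gH\theta=\mp\,2|z|^4/s^2.
\]
Thus $\gH\theta$ can vanish only at $z=0$, and there $\DH\theta=(2/s)I>0$.

Apply Lemma \ref{exp} on the compact set $\Sigma=\{s=1,\ |z|\le1\}$, and fix $\mu>0$ with $\min_\Sigma\E(-e^{\mu\theta})>0$. As $\gamma\to0$, the function $w$ tends to $1+e^\mu-e^{\mu\theta}$ in $C^2$ near $\Sigma$. Hence $\E w\ge c>0$ on $\Sigma$ for some $\gamma\in(0,1)$.

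Every point of $\Gamma\setminus\{0\}$ has the form $\delta_r\xi$ with $\xi\in\Sigma$ and $0<r\le1$. Since $w$ is homogeneous of degree $2\gamma$ under the dilations,
\[
(\E w)(\delta_r\xi)=r^{2\gamma-2}\left[\Pu^-(\DH w(\xi))-rK|\gH w(\xi)|\right]\ge r^{2\gamma-2}c\ge c.\qedhere
\]
\end{proof}

\section{Solutions of the Dirichlet problem continuous up to the boundary}\label{exi}

\begin{defi}\label{ext}
We say that $\Omega$ satisfies the \emph{exterior $C^2$ condition} if near each $\xi_0\in\partial\Omega$ there is a $C^2$ function $g$ with $g(\xi_0)=0$, $\nabla g(\xi_0)\ne0$ and $g\ge0$ on $\Ob$.
\end{defi}

Here $\nabla g$ is the Euclidean gradient. A $C^2$ domain $\{\Phi>0\}$ satisfies the condition with $g=\Phi$. At a point touched by an exterior Heisenberg ball $\{\rho(\eta^{-1}\circ\xi)<r\}$, one can take $g(\xi)=\rho^4(\eta^{-1}\circ\xi)-r^4$.

\begin{lem}\label{loc}
Let $\Omega$ satisfy the exterior $C^2$ condition and let $\xi_0\in\partial\Omega$. There are an open Euclidean ball $U$ centred at $\xi_0$, a constant $c>0$ and a function $w\in C(\Ob\cap\overline U)\cap C^2(\Omega\cap U)$ such that
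\[
w(\xi_0)=0,\qquad w>0\ \mbox{ in }(\Ob\cap\overline U)\setminus\{\xi_0\},\qquad\E w\ge c\ \mbox{ in }\Omega\cap U.
\]
\end{lem}

\begin{proof}
Since $U$ may be shrunk, a left translation reduces the claim to $\xi_0=0$.

\emph{First case: $\gH g(0)\ne0$.} Let $\theta=-g-|\xi|^2$. If $U$ is small, then $\gH\theta\ne0$ on $\overline U$, and $\theta\le-|\xi|^2$ on $\Ob\cap\overline U$. By Lemma \ref{exp} we can take $w=1-e^{\mu\theta}$.

\emph{Second case: $\gH g(0)=0$.} Now $\nabla_zg(0)=0$, so $\partial_tg(0)\ne0$; let $\pm$ be its sign. Taylor's formula and the inequality $g\ge0$ give $a>0$ such that, on $\Ob$ near the origin,
\[
\pm t\ge-a|z|^2-at^2\ge-a|z|^2-|t|/2.
\]
Hence $\pm t\ge-2a|z|^2$ there. With $b=2a+1$ and $U$ small, we get $\Ob\cap\overline U\subset\Gamma$. Take the function of Lemma \ref{cone}, with $w(0)=0$.
\end{proof}

\begin{thm}\label{main}
Let $\Omega$ be a bounded open set satisfying the exterior $C^2$ condition. Let $F$ and $H$ satisfy (\ref{hF}) and (\ref{hH}), and let $\psi\in C(\partial\Omega)$. Define
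\[
\mathcal S=\{v\in USC(\Ob):\ v\mbox{ is a subsolution and }v\le\psi\mbox{ on }\partial\Omega\},\qquad u=\sup_{v\in\mathcal S}v.
\]
Then $u$ is a bounded subsolution, $u_*$ is a supersolution, and $u_*=u=\psi$ on $\partial\Omega$. Consequently, if the comparison principle holds, $u$ belongs to $C(\Ob)$ and is the only viscosity solution of (\ref{dir}) in $C(\Ob)$.
\end{thm}

\begin{proof}
\emph{First step: global barriers.} Lemma \ref{exp}, with $\theta=z_1$ and $\Sigma=\Ob$, gives a function $V=C_1-C_2e^{\mu z_1}$ such that $\E V>M$ and $V\ge\max|\psi|$ on $\Ob$.

Fix $\xi_0\in\partial\Omega$ and $\eps>0$, and take $U$, $c$ and $w$ from Lemma \ref{loc}. Since $\psi$ is continuous and $w>0$ away from $\xi_0$, we can choose $\tau>M/c$ so large that
\[
\eps+\tau w\ge|\psi-\psi(\xi_0)|\ \mbox{ on }\partial\Omega\cap\overline U,\qquad
\tau w>V+|\psi(\xi_0)|\ \mbox{ on }\Ob\cap\partial U.
\]
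Set $h^\pm=\pm V$ in $\Ob\setminus U$, and in $\Ob\cap U$ set
\[
h^+=\min\{V,\ \psi(\xi_0)+\eps+\tau w\},\qquad h^-=\max\{-V,\ \psi(\xi_0)-\eps-\tau w\}.
\]
Then $h^\pm=\pm V$ near $\Ob\cap\partial U$, so $h^\pm\in C(\Ob)$. Moreover, $h^-\le\psi\le h^+$ on $\partial\Omega$ and $|h^\pm(\xi_0)-\psi(\xi_0)|\le\eps$.

\emph{Second step: $h^-\le u\le h^+$.} By (\ref{strict}), $h^-$ is locally a maximum of classical subsolutions, so $h^-\in\mathcal S$. Suppose that $v-h^+$ has a positive maximum for some $v\in\mathcal S$. It is attained at a point $\hat\xi\in\Omega$. Near $\hat\xi$, again by (\ref{strict}), $h^+$ is the minimum of at most two $C^2$ functions $\varphi$ with $G[\varphi]>0$. For one of them $\varphi(\hat\xi)=h^+(\hat\xi)$, and then $v-\varphi$ has a local maximum at $\hat\xi$. This contradicts the definition of subsolution.

\emph{Third step: conclusion.} We have $h^-\le u_*\le u^*\le h^+$, and $\xi_0$ and $\eps$ are arbitrary. Thus $u_*=u^*=\psi$ on $\partial\Omega$. By (P1), $u^*\in\mathcal S$, so $u=u^*$ is the largest element of $\mathcal S$. By (P2), $u_*$ is then a supersolution. Finally, the comparison principle gives $u\le u_*$, that is $u\in C(\Ob)$, and it gives uniqueness.
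\end{proof}

By the remarks after Definition \ref{ext}, this contains Theorems 4.1 and 4.5 of \cite{CT}, as well as their Theorems 4.2 and 4.3 on Heisenberg annuli and balls.

\section{Complements}\label{com}

\subsection{The ``fundamental solutions''}

The radial solutions of \cite{CT} were not needed above, but they too can be obtained quickly. Put $N=\rho^4=|z|^4+t^2$. From $\gH t=2Jz$ and $\DH t=0$ we get the known identities (see e.g.\ \cite[Section 2]{AT})
\begin{equation}\label{N}
\gH N=4(|z|^2z+tJz),\qquad\DH N=4|z|^2I+8z\otimes z+8Jz\otimes Jz.
\end{equation}
The vectors $z$ and $Jz$ are orthogonal and have equal length, so $|\gH N|=4|z|\rho^2$.

\begin{lem}[{\cite[Lemma 3.2]{CT}}]
For $f\in C^2(0,\infty)$ and $\rho>0$, the eigenvalues of $\DH f(\rho)$ are $|z|^2/\rho^2$ times $f''$, $3f'/\rho$ and $f'/\rho$, the last one repeated $2n-2$ times.
\end{lem}

\begin{proof}
Write $f(\rho)=k(N)$, so that $\DH f(\rho)=k'\DH N+k''\gH N\otimes\gH N$. This vanishes at $z=0$. For $z\ne0$, the matrix $\DH N$ acts as $12|z|^2$ on the plane spanned by $z$ and $Jz$, and as $4|z|^2$ on its orthogonal complement. The plane contains $\gH N$. The eigenvalues are therefore $|z|^2(12k'+16\rho^4k'')$, $12|z|^2k'$ and $4|z|^2k'$. Now use $f'=4\rho^3k'$ and $f''=12\rho^2k'+16\rho^6k''$.
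\end{proof}

Hence $\Pu^+(\DH f(\rho))=0$ for $\rho>0$ if $f$ is concave and increasing with $\Lambda f''+\lambda(2n+1)f'/\rho=0$, or convex and decreasing with $\lambda f''+\Lambda(2n+1)f'/\rho=0$. This gives $f'=C\rho^{-(2n+1)\lambda/\Lambda}$ and $f'=-C\rho^{-(2n+1)\Lambda/\lambda}$ with $C\ge0$, which are the functions of \cite[Lemma 3.3]{CT}. Their negatives solve the equation for $\Pu^-$.

\subsection{The comparison principle}

Write $G[u]=\mathcal G(\xi,\nabla u,D^2u)$. The standard structure condition \cite[(3.14)]{CIL} asks for a modulus $\omega$ such that
\begin{equation}\label{sc}
\mathcal G(\eta,\alpha(\xi-\eta),Y)-\mathcal G(\xi,\alpha(\xi-\eta),X)\le\omega\left(\alpha|\xi-\eta|^2+|\xi-\eta|\right)
\end{equation}
whenever $\xi,\eta\in\Omega$, $\alpha>0$ and
\[
-3\alpha\begin{pmatrix}I&0\\0&I\end{pmatrix}\le\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le3\alpha\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.
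\]
The last inequality implies $\sigma(\xi)X\sigma(\xi)^T\le\sigma(\eta)Y\sigma(\eta)^T+12\alpha|\xi-\eta|^2I$. So (\ref{sc}) holds, for instance, if $F$ does not depend on $\xi$ and
\[
|H(\xi,\sigma(\xi)p)-H(\eta,\sigma(\eta)p)|\le\omega_0\big(|\xi-\eta|(1+|p|)\big)
\]
for some modulus $\omega_0$. Under (\ref{sc}), comparison holds between viscosity solutions of $G[u]\le-\delta$ and of $G[v]\ge0$, for any constant $\delta>0$ \cite[Section 5.C]{CIL}. The following consequence is a result of the type proved in \cite{BM}.

\begin{lem}\label{comp}
Assume (\ref{hF}), (\ref{sc}) and $|H(\xi,q)-H(\xi,q')|\le K|q-q'|$. Then the comparison principle holds in every bounded open set $\Omega$.
\end{lem}

\begin{proof}
By Lemma \ref{exp} with $\theta=z_1$, there is a smooth $V$ with $V\ge0$ and $\E V\ge1$ on $\Ob$. By (\ref{puc}) and the Lipschitz bound, $G[\varphi-\delta V]\le G[\varphi]-\delta$ for all $\varphi\in C^2$ and $\delta>0$. Let $u,v$ be as in Definition \ref{cp}, with $u\le v$ on $\partial\Omega$. Then $G[u-\delta V]\le-\delta$ in the viscosity sense, and so $u-\delta V\le v$ in $\Ob$. Let $\delta\to0$.
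\end{proof}

Some assumption of this kind is needed for uniqueness, both here and in \cite{CT}.

\begin{exa}\label{exa}
Let $\Phi=1-N$, $\Omega=\{\Phi>0\}$, $\psi=0$, $F(Y)=-\tr Y$ and
\[
H(\xi,q)=-4(n+4)|z|^{4/3}|q|^{2/3}.
\]
The characteristic points are $(0,\pm1)$, and the unit Heisenberg balls centred at $(0,\pm2)$ touch them from outside. Since $|z|^{4/3}|q|^{2/3}\le|z||q|+|z|^2$, conditions (\ref{hH}) and (\ref{deg}) hold. So does the continuity condition of \cite{CT}, because on $\Ob$
\[
|H(\xi,\sigma(\xi)p)-H(\eta,\sigma(\eta)p)|\le C|\xi-\eta|^{2/3}(1+|p|).
\]
For $u=1-N^2$, the identities (\ref{N}) give
\[
-\tr\DH u=16(n+4)|z|^2N,\qquad|\gH u|=8|z|N^{3/2}.
\]
Thus both $u$ and $0$ are classical solutions of (\ref{dir}).
\end{exa}

\end{document}
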